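# Asphericity and the Tits alternative for cyclic presentations with positive relators of length four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogley and Parker classified the aspherical cyclic presentations with a positive relator of length four, apart from two cases. We settle one of them: $\mathcal P_{24}(x_0x_1x_2x_{19})$ is aspherical. The same method settles infinitely many open cases for relative presentations with relator $u^\lambda gu^\kappa h$. We also complete the proof of the Tits alternative for all cyclically presented groups with a positive relator of length four. The other Bogley–Parker case remains open.

## 1. Introduction

### Previously known results

Let $G=G_n(x_0x_jx_kx_l)$ be the group defined by
$$\mathcal P=\mathcal P_n(x_0x_jx_kx_l)=\langle x_0,\dots,x_{n-1}\mid x_ix_{i+j}x_{i+k}x_{i+l}\ (i\in\mathbb Z_n)\rangle .$$
The shift $x_i\mapsto x_{i+1}$ defines an action of $\mathbb Z_n$ on $G$. Following Bogley and Parker [BPa], consider these conditions modulo $n$:

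- **(A)** $2k\equiv0$ or $2j\equiv2l$;
- **(B)** $k\equiv2j$, $k\equiv2l$, $j+l\equiv2k$ or $j+l\equiv0$;
- **(C)** $l\equiv j+k$ or $l\equiv j-k$.

Divide $n,j,k,l$ by their greatest common divisor. We say that $\mathcal P$ has *class* $(n_0,j_0,k_0,l_0)$ if the resulting presentation has $n_0$ generators and its defining word can be carried to $x_0x_{j_0}x_{k_0}x_{l_0}$ by shifts, cyclic permutations, reversal and multiplication of subscripts by a unit. The *isolated* classes are
$$(5,3,1,1),\ (6,4,2,3),\ (6,0,1,2),\ (10,3,6,1),\ (12,1,2,9),\ (16,3,6,1),\ (20,3,6,1),\ (24,1,2,15).$$
Bogley and Parker determined when $G$ is finite. They also determined when $\mathcal P$ is combinatorially aspherical and when the shift action is free, except for the two classes
$$U'=(24,3,6,1),\qquad U''=(24,1,2,19).$$

These exceptions come from the relative presentations
$$\mathcal R=\langle H,u\mid u^\lambda gu^\kappa h\rangle,\qquad \lambda>\kappa\ge1,\quad g,h\in H\setminus\{1\}.$$
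Let $E$ be the group defined by $\mathcal R$. As in [BEW], $\mathcal R$ is *aspherical* if $H$ embeds in $E$ and the complex $L(\mathcal R)=(K(H,1)\vee S^1_u)\cup e^2$ is aspherical.

Baik, Bogley and Pride [BBP] studied $(\lambda,\kappa)=(3,1)$ in 1997. After work of Aldwaik and Edjvet [AE] and a computation of Williams, two cases remained, up to interchanging $g$ and $h$: those where $h$ has order $6$ and $g=h^{\pm2}$. It was not known whether the groups $\langle t,u\mid t^6,u^3t^{\pm2}ut\rangle$ are finite [BPa, §9]. The same coefficients are among the exceptions in the classifications for larger exponents [AE, AEJ]; see the survey [BEW].

Isherwood and Williams [IW] proved that $G$ is virtually solvable or contains a non-abelian free group, except possibly when (B) holds, (A) and (C) fail, and $n>20$.

### New results

**Theorem A.** *Every presentation of class $U''$ is combinatorially aspherical. Consequently, if $\mathcal P$ is not of class $U'$, the following are equivalent:*

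1. *$\mathcal P$ is combinatorially aspherical.*
2. *$\mathbb Z_n$ acts freely on $G\setminus\{1\}$.*
3. *Either (A) and (C) hold; or (B) and (C) fail; or (B) holds, (A) and (C) fail, and the class of $\mathcal P$ is not isolated.*

We deduce this from a more general result.

**Theorem B.** *Let $H$ be any group, and let $h\in H$ have order at least $6$, possibly infinite. Write $\lambda/\kappa=m/m'$ in lowest terms. Then $\mathcal R$ is aspherical, and $u$ has infinite order in $E$, in each of these cases:*

- *(a) $g=h^{-2}$, and either $(m,m')=(3,1)$ or $m\ge4$;*
- *(b) $g=h^2$ and $m\ge4$.*

The main new content is the case where $h$ has order $6$; for larger orders the theorem overlaps [BBP, AE, AEJ]. In particular, $\langle t,u\mid t^6,u^3t^{-2}ut\rangle$ is infinite. Of the four exceptional families for the relator $u^mguh$ in [AE], Theorem B removes one entirely and reduces a second to $m=3$.

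**Theorem C.** *If (B) holds, (A) and (C) fail, and $n\ge16$, then $G$ contains a non-abelian free group. Hence, by [IW], every group $G_n(x_0x_jx_kx_l)$ is virtually solvable or contains a non-abelian free group.*

Theorem C has no exceptions. Theorem A still has one: we do not decide whether class $U'$ is aspherical. It corresponds to $g=h^2$, with $h$ of order $6$ and $(\lambda,\kappa)=(3,1)$.

We use the established techniques of pictures, weight tests and curvature distribution, due to Sieradski, Gersten, Howie, Bogley, Pride and Edjvet (see [BEW, §3]). We treat $u^\lambda$ and $u^\kappa$ as single letters, so that there are only six types of corner. The angles and transfer rules are the new ingredient. No machine computation is used in our arguments.

## 2. Diagrams

Throughout, $m\ge3$. Put $a=u^\kappa$ and $b=u^\lambda$, so the relator is $bgah$.

### Corners and labels

Consider a finite connected graph in $S^2$ with at least one edge. Loops and multiple edges are allowed. Suppose that each edge has a *$g$-end* and an *$h$-end*, and an *$a$-side* and a *$b$-side*. Number its four *flags*, meaning pairs (end, side), as follows:
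$$1=(g,b),\qquad 2=(g,a),\qquad 3=(h,a),\qquad 4=(h,b).$$
Each corner of a face lies between two flags. We call the graph a *diagram* if these two flags always have different numbers. The unordered pair of numbers is the *type* of the corner.

At each end of an edge there is an *$a$-corner* and a *$b$-corner*. They lie in the *$a$-face* and the *$b$-face* of that edge, and they may coincide.

Vertices and faces are called *cells*. Each cell has a cyclic word as its *label*.

- Going round a vertex, read $g$ on crossing an end from flag 1 to flag 2, and $h$ on crossing from 3 to 4.
- Going round a face, read $a$ on passing along a side from flag 2 to flag 3, and $b$ on passing from 4 to 1.

The opposite directions give inverse letters. Labels are cyclically reduced, and we consider them up to rotation and inversion. Up to inversion, corners correspond to two-letter subwords:

| type | 12 | 34 | 13 | 24 | 23 | 14 |
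|---|---|---|---|---|---|---|
| in the vertex label | $gg$ | $hh$ | $h^{-1}g$ | $gh^{-1}$ | $gh$ | $hg$ |
| in the face label | $ba$ | $ab$ | $ab^{-1}$ | $b^{-1}a$ | $aa$ | $bb$ |

Let $n_{ij}$ be the number of corners of type $ij$ in a given cell. A *syllable* is a maximal power of one letter.

At a vertex, flags 1 and 2 occur equally often, as do flags 3 and 4. Hence $n_{13}=n_{24}$ and $n_{14}=n_{23}$. If both letters occur, the label has $n_{13}+n_{14}$ syllables in each letter.

In a face, flags 2 and 3 occur equally often, as do flags 1 and 4. We may therefore write
$$p=n_{12}=n_{34},\qquad q=n_{13}=n_{24},\qquad r=n_{23},\qquad s=n_{14}.$$
The number of $a$-sides is $N=p+q+r$. If both letters occur, the label has $p+q$ syllables in each letter.

A cell is *regular* if its label is trivial in $H$ or in the infinite cyclic group $\langle u\rangle$, as appropriate. A regular face involves both letters, and its exponent sums satisfy
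$$(e_a,e_b)\in\mathbb Z\cdot(m,-m').\tag{1}$$
Since $m\ge3$, a regular face with $N\le2$ has label $ab^ja^{-1}b^{-j}$ for some $j\ge1$. We call it a *strip of length $j$*. It has $p=q=1$, $r=0$ and $s=2j-2$. Moreover:

**(S)** One $a$-side of a strip joins corners 24 and 34, and the other joins 12 and 13. One $b$-syllable joins corners 13 and 34, and the other joins 12 and 24.

### Charge

Assigning an *angle* $\theta$ to a corner means giving $\theta$ units of charge to its vertex and $6-\theta$ units to its face. (A unit represents $\pi/6$.) There are twice as many corners as edges. So, by Euler's formula, a diagram with $c$ cells has
$$\text{total charge}=12c-24.\tag{2}$$
Transfers between cells do not change this total.

**Lemma 1.** *Suppose that, in every diagram, the charge can be distributed so that every cell has at least $0$ and every regular cell has at least $12$. Then $\mathcal R$ is aspherical and $u$ has infinite order in $E$.*

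*Proof.* We use the following theorem of Bogley and Pride [BPr, §§1, 4]; see also [BEW, §3]. Suppose that a relative presentation is orientable, that no relator is a proper power, and that every non-empty connected spherical picture contains a dipole. Then the coefficient group embeds and the cellular model is aspherical. In such a picture every region has trivial label, except possibly the outer one.

Apply this to
$$\mathcal Q=\big\langle\, \langle u\rangle*H,\ y\ \big|\ b\,y\,g\,y^{-1}a\,y\,h\,y^{-1}\big\rangle .$$
The automorphism $u\mapsto yuy^{-1}$ of $\langle u\rangle*H*\langle y\rangle$, fixing $H$ and $y$, carries the relator to $y(bgah)y^{-1}$. The relator is not a proper power, because $a\ne b$. It is not conjugate to its inverse, because its exponent sum in $u$ is non-zero. It is cyclically reduced and involves $y$. So the conditions on the relator hold.

Suppose that some non-empty connected spherical picture over $\mathcal Q$ has no dipole. Number the four occurrences of $y^{\pm1}$ in the relator $1,2,3,4$. Each arc joins occurrences with different numbers, since otherwise it gives a dipole. The transverse orientation of the arcs shows that each region is labelled either entirely in $g,h$ or entirely in $a,b$.

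View the picture on $S^2$. Put a vertex in each region of the first kind, and draw an edge through each disc from its $g$-corner to its $h$-corner. This gives a diagram. Its faces correspond to the regions of the second kind, and its corners to the arcs. At most one cell is not regular, so the total charge is at least $12(c-1)$. This contradicts (2).

Thus $\mathcal Q$ is aspherical. The automorphism above gives $L(\mathcal Q)\simeq L(\mathcal R)\vee S^1$, so the retract $L(\mathcal R)$ is aspherical. It also identifies the group of $\mathcal Q$ with $E*\langle y\rangle$. Since $\langle u\rangle*H$ embeds in this group, $H$ embeds in $E$ and $u$ has infinite order in $E$. ∎

## 3. Proof of Theorem B(a)

Let $g=h^{-2}$. Use the following angles.

| type | 12 | 34 | 13 | 24 | 23 | 14 |
|---|---|---|---|---|---|---|
| to the vertex | 4 | 4 | 2 | 2 | 3 | 5 |
| to the face | 2 | 2 | 4 | 4 | 3 | 1 |

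Call a vertex *special* if its label is $(gh^{-1})^2$. For each edge whose $g$-end is at a special vertex, that vertex receives 2 units. The payer is determined by the two corners at the **$h$-end** of the edge:

- **(i)** If the $a$-corner is not of type 34, the $a$-face pays.
- **(ii)** If the $a$-corner is of type 34 and the $b$-corner is not, the $b$-face pays.
- **(iii)** If both corners are of type 34, the vertex at the $h$-end pays.

### Vertices

A special vertex starts with 8, receives 4 and pays nothing. It ends with 12.

Any other vertex pays at most 2 for each letter $h^{\pm1}$ lying between two corners of type 34. So a vertex labelled $g^i$ ends with $4i$, and one labelled $h^j$ ends with at least $2j$.

If both letters occur, an $h$-syllable of length $j\ge2$ contributes at least $4(j-1)-2(j-2)=2j$. The final charge is therefore at least
$$4n_{13}+8n_{14}+\sum_{\substack{g\text{-syllables}\\ \text{of length }i}}4(i-1)+\sum_{\substack{h\text{-syllables}\\ \text{of length }j\ge2}}2j .$$
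All these bounds are non-negative. For a non-special vertex they are below 12 only for the labels
$$h,\ h^2,\ h^3,\ h^4,\ h^5,\quad g,\ g^2,\ gh,\ gh^{-1},\ g^2h^{-1},\ gh^{-2},\ gh^{-3}.$$
Each of these equals $h^e$ with $1\le|e|\le5$, so none is regular.

### Faces

A face starts with $4p+8q+3r+s$. At the $g$-end of an edge at a special vertex, the $a$-corner has type 24 and the $b$-corner has type 13. Attribute a payment under (i) to this 24-corner, and a payment under (ii) to this 13-corner. Each such corner is adjacent to exactly one $g$-end, so it is used at most once. The face therefore ends with at least
$$4(p+q)+3r+s\ge0.\tag{3}$$
Now suppose that the face is regular.

**Case $p+q\ge3$.** The bound (3) is at least 12.

**Case $p+q=2$.** If $r\ge2$, then (3) is at least 14.

If $r=1$, then $N=3$, so $e_a$ is odd and $|e_a|\le3$. By (1) and the hypothesis, $(m,m')=(3,1)$ and $e_b=\pm1$. The two $b$-syllables cannot both have length one. Thus $s\ge1$, and (3) is at least 12.

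If $r=0$, the face is a strip of length $j$, and it starts with $12+2(j-1)$. By (S), it never pays under (i). It pays at most once under (ii), and by (S) not at all if $j=1$. So it ends with at least 12.

**Case $p+q=1$.** The label is $a^{tm}b^{-tm'}$ with $t\ge1$. If $tm\ge4$, then $r\ge3$ and (3) is at least 13.

Otherwise the label is $a^3b^{-1}$, and the face starts with 14. Its only $b$-side joins its 13-corner to its 24-corner. If it pays under (ii), then the vertex at its 24-corner has a corner of type 34. That vertex is not special, so the face does not also pay under (i). It therefore pays at most 2 and ends with at least 12.

Lemma 1 completes the proof. ∎

## 4. Proof of Theorem A

Write $\mathbb Z_{24}=\langle t\rangle$. Substituting $x_i=t^ixt^{-i}$ shows that the shift extension $G_{24}(x_0x_1x_2x_{19})\rtimes\mathbb Z_{24}$ has the relative presentation
$$\langle\mathbb Z_{24},x\mid xt\,xt\,xt^{17}xt^{-19}\rangle .$$
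The change of generator $u=xt$ does not affect asphericity, and it turns the relator into $u^3t^{16}ut^4$. Here $h=t^4$ has order 6 and $g=t^{16}=h^{-2}$. So this relative presentation is aspherical by Theorem B(a).

Asphericity of the relative presentation of a shift extension implies combinatorial asphericity of the cyclic presentation [Bo, Theorem 4.1]. Combinatorial asphericity depends only on the class [BPa, Theorem 3.2 and Lemma 9.1]. Hence every presentation of class $U''$ satisfies statement 1.

A cyclic presentation with a positive relator is orientable. For an orientable, combinatorially aspherical cyclic presentation, the shift action on non-identity elements is free [Bo, Theorem A]. So class $U''$ satisfies statement 2. It also satisfies the last alternative in statement 3.

For all classes other than $U'$ and $U''$, the equivalence is proved in [BPa]. ∎

## 5. Proof of Theorem B(b)

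Let $g=h^2$ and $m\ge4$. Give corners of type 14 angle 4, and all other corners angle 2.

Call an end of an edge *heavy* if it appears in the following table. The last row shows the corresponding subword of the vertex label, with the given end as the middle letter.

| end | $g$ | $g$ | $g$ | $h$ | $h$ | $h$ |
|---|---|---|---|---|---|---|
| $b$-corner | 12 | 12 | 13 | 24 | 24 | 34 |
| $a$-corner | 12 | 23 | 24 | 23 | 34 | 13 |
| subword | $ggg$ | $ggh$ | $h^{-1}gh^{-1}$ | $gh^{-1}g^{-1}$ | $gh^{-1}h^{-1}$ | $h^{-1}h^{-1}g$ |

Make these transfers:

- **(i)** At each heavy end, the $b$-face pays 2 to the vertex.
- **(ii)** If both ends of an edge are heavy and its $b$-face is a strip of length 1, its $a$-face pays 2 to its $b$-face.

### Vertices

A vertex of degree $d$ with $\eta$ heavy ends finishes with $2(d+n_{14}+\eta)$. This is non-negative, and it is at least 12 when $d\ge6$.

If the label has exponent sums $e_g,e_h$, it equals $h^e$ with $e=2e_g+e_h$. For a regular vertex, $e=0$ or $|e|\ge6$. When $d\le4$, this leaves only the following labels.

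| label | $g^3$ | $gh^{-2}$ | $g^4$ | $g^3h$ | $g^2h^2$ | $(gh)^2$ | $gh^{-1}g^{-1}h$ |
|---|---|---|---|---|---|---|---|
| $n_{14}$ | 0 | 0 | 0 | 1 | 1 | 2 | 1 |
| $\eta$ | 3 | 3 | 4 | 2 | 1 | 0 | 1 |

In each case $d+n_{14}+\eta\ge6$.

When $d=5$, we may assume $n_{14}=n_{23}=0$. The label is then a positive word in $g$ and $h^{-1}$. If $g$ occurs $i$ times, then $e=3i-5$, so regularity forces $i\ge4$. The label then contains $ggg$, so $\eta\ge1$.

### Faces

A face starts with $8(p+q)+4r+2s$. Each corner of type 12, 13, 24 or 34 is the $b$-corner of exactly one end. So after rule (i) the face has at least $4N+2s$.

Call an $a$-side *free* if exactly one of its two corners has type 13 or 24. If rule (ii) applies to an edge, then by (S) its $b$-corners are $(12,24)$ or $(13,34)$. By the table of heavy ends, in the first case neither $a$-corner has type 13 or 24, and in the second case both do. Thus nothing is paid across a free side. A face with $f$ free sides ends with at least
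$$4N+2s-2(N-f)=2(N+f+s)\ge0.\tag{4}$$

Now suppose that the face is regular. If $N\ge6$, then (4) suffices. By (1), $N\ne3$.

Suppose that $N$ is 4 or 5. It suffices to show that $f\ge2$.

- If $b$ occurs with both signs, at least two $a$-syllables lie between $b$-syllables of opposite signs. Each contains a free side.
- Otherwise $e_b\ne0$. By (1) and parity, the label consists of $N=m$ letters $a$ and $m'<m$ letters $b^{-1}$. Some $a$-syllable then has length at least 2, and its first and last sides are free.

Finally, suppose that the face is a strip of length $j$. If $j\ge2$, then $N=f=2$ and $s\ge2$, so (4) suffices. If $j=1$, the face starts with 16 and pays nothing across its $a$-sides. By rule (ii), its net loss along each of its two $b$-sides is at most 2. It ends with at least 12.

Lemma 1 completes the proof. ∎

## 6. Free subgroups

In this section $a=u$ and $b=u^3$.

**Proposition 2.** *Let $H=\langle g,h\rangle$ be a finite abelian group of order at least 16, with $g,h\ne1$ and $g\ne h^{\pm1}$. Then the natural map*
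$$\langle u^{24}\rangle*H\longrightarrow E=\langle H,u\mid u^3guh\rangle$$
*is injective, where $\langle u^{24}\rangle$ is infinite cyclic.*

*Proof.* The substitution $(u,g,h)\mapsto(u^{-1},h^{-1},g^{-1})$ preserves the relator up to conjugacy and inversion. We may therefore assume one of the following:

- **I.** No non-empty cyclically reduced word in $g,h$ of length at most 3 is trivial.
- **II.** One of $g^2$, $g^3$, $g^2h$ is trivial.
- **III.** $g=h^2$.

Use the corresponding row of angles.

| type | 12 | 34 | 13 | 24 | 23 | 14 |
|---|---|---|---|---|---|---|
| I | 3 | 3 | 3 | 3 | 3 | 3 |
| II | 6 | 2 | 2 | 2 | 4 | 4 |
| III | 2 | 4 | 2 | 4 | 2 | 4 |

**Step 1: every regular cell can be given at least 12.**

*Case I.* Every regular cell has at least four corners.

*Case II.* A face has $4p+8q+2r+2s$. If it is regular, its label has letters of both signs, so $q\ge1$. Either $p+q\ge2$, or the label is $a^{3t}b^{-t}$ and $r\ge2$. In both cases the charge is at least 12.

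A vertex has $6n_{12}+2n_{34}+4n_{13}+8n_{14}$. If this is below 12, then up to sign $(e_g,e_h)$ is one of
$$(0,j)\quad(1\le j\le5),\qquad (1,j)\quad(-4\le j\le2),\qquad (2,-j)\quad(1\le j\le3).$$
The vector $(1,0)$ is not a relation of $H$. Every other listed vector has a non-zero determinant of absolute value at most 15 with each of $(2,0)$, $(3,0)$ and $(2,1)$. If it were a relation, we would have $|H|\le15$. So the vertex is not regular.

*Case III.* A vertex $v$ labelled $gh^{-2}$ starts with 10. It has exactly one $h$-end with $a$-corner 13 and $b$-corner 34. Give $v$ two more units, according to the corners at the **$g$-end** of that edge:

- **(i)** If the $a$-corner is not of type 12, the $a$-face pays, out of its share of the 13-corner at $v$.
- **(ii)** If both corners are of type 12, the $b$-face pays, out of its share of that $b$-corner.
- **(iii)** If only the $a$-corner is of type 12, the vertex at the $g$-end pays, out of its share of that corner.

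No share is drawn on twice. A face thus keeps at least 2 from every corner and 4 from every 23-corner, so it keeps at least $4N$. This suffices if $N\ge3$. A strip starts with at least 12 and, by (S), never pays.

A vertex pays only at the first letter of a syllable $g^i$ with $i\ge2$, read in the positive direction. Vertices labelled $g^i$ or $h^j$ pay nothing and have $2i$ or $4j$, respectively. If both letters occur, the final charge is at least
$$6(n_{13}+n_{14})+4n_{34}+\sum_{\substack{g\text{-syllables}\\ \text{of length }i\ge2}}2(i-2).$$
These bounds are below 12 only for
$$g^i\ (i\le5),\qquad h,\quad h^2,\qquad g^ih^{\pm1}\ (i\le4),\qquad g^ih^{\pm2}\ (i\le2).$$
Each of these equals $h^e$ with $|e|\le10$, and $h$ has order at least 16. So the only regular one is $gh^{-2}$, which ends with 12.

In all three cases we also have the following property.

**(∗)** After the transfers, every corner leaves a non-negative amount with its vertex and with its face. Unless it has type 12, it leaves at least 2 with its face.

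By Lemma 1, $A=\langle u\rangle\cong\mathbb Z$ and $H$ embed in $E$.

**Step 2: a relation gives a disc diagram.**

The kernel of $A*H\to E$ acts freely on the Bass–Serre tree of $A*H$. The quotient graph has an edge for each $z\in E$, joining the vertices $zA$ and $zH$. Its fundamental group is that kernel.

For each $z\in E$, attach a square along the edges $zb,\ zbg,\ zbga,\ z$, and number these sides $1,2,3,4$. The resulting complex $X$ is simply connected. Each edge occurs exactly once as a side with each number.

Suppose that a non-empty reduced word in $\langle u^{24}\rangle*H$ is trivial in $E$. Its prefixes form a non-backtracking sequence of edges of $X$ in which an edge repeats. Some subpath is therefore an embedded cycle, say of length $2\rho$. At every $A$-vertex of this cycle, except possibly its base point, the two incident edges differ by a non-trivial power of $u^{24}$.

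Take a van Kampen diagram $D$ of least area for this cycle. It is a topological disc, because the cycle is embedded. It has no cancelling pair of squares, so the two square sides along any interior edge have different numbers.

In each square of $D$, draw the diagonal joining its two $H$-vertices. These diagonals form a connected graph in $S^2$. It is a diagram in the sense of Section 2, except that each of the $\rho$ boundary $H$-vertices has one outward corner. We call these corners *marked* and give them no type. They all lie in the outer face.

All other vertices and all inner faces are regular. The marked corners cut the boundary of the outer face into $\rho$ segments, one for each boundary $A$-vertex. At least $\rho-1$ of these segments spell non-trivial powers of $u^{24}$.

**Step 3: counting charge.**

Give each marked corner angle 12, and treat the other corners as in Step 1. In Case III, only vertices without a marked corner receive transfers, and a marked corner counts as not being of type 12.

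The estimates for regular cells are unchanged, and (∗) holds for every unmarked corner. So every vertex and every inner face ends with at least 12.

A segment spelling a non-trivial power of $u^{24}$ has at least eight sides, and hence at least seven consecutive unmarked corners. Two consecutive corners cannot both have type 12, since the side between them has an $h$-end. By (∗), the segment leaves at least 6 with the outer face. Each marked corner contributes $-6$ to that face. The outer face therefore has at least $6(\rho-1)-6\rho=-6$.

The total charge is thus at least $12(c-1)-6=12c-18$, which contradicts (2). ∎

**Proof of Theorem C.** Suppose that (B) holds and that (A) and (C) fail. By [BPa, Theorem 3.2 and Lemmas 5.3, 5.4], $G$ is isomorphic to a subgroup of index $n$ in a group
$$E=\langle\mathbb Z_n,u\mid u^3guh\rangle,$$
where $\mathbb Z_n$ embeds in $E$, $g,h\ne1$ and $g\ne h^{\pm1}$. It suffices to find a non-abelian free subgroup of $E$.

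Put $H=\langle g,h\rangle$. If $H=\mathbb Z_n$, then $E$ contains $\mathbb Z*\mathbb Z_n$ by Proposition 2, and we are done.

Otherwise $E=\mathbb Z_n*_HE_0$, where $E_0=\langle H,u\mid u^3guh\rangle$. Here $H$ embeds in $E_0$ because it embeds in $E$. The index of $H$ in $\mathbb Z_n$ is at least 2. Its index in $E_0$ is at least 4, since killing $H$ maps $E_0$ onto $\mathbb Z_4$. Such an amalgam contains a non-abelian free group. ∎
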